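\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1:}}

\begin{document}

\title{\sf Convergence and completeness of eigenfunction expansions for transport models in bounded bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J\"orgens proved in 1958 that the solutions of the neutron transport equation in a bounded body, with speeds bounded away from zero, have an asymptotic expansion in eigenfunctions. We study whether this expansion represents the solution. In any bounded convex body, and for almost every reciprocal scattering kernel, all the eigenvalues are simple and, after a finite time, the series converges absolutely to the semigroup in the norm of operators from $L^1$ to $L^\infty$. For the one--speed equation in a homogeneous sphere we solve the completeness problem for all values of the parameters: the only data missed by the generalized eigenfunctions are those which produce no flux.
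\end{abstract}

\section{Introduction}

This work starts from the paper of Lods and Sbihi \cite{LS}, which shows that collisions do not change the essential spectrum of several transport semigroups. Results of this kind serve to describe a solution by finitely many eigenfunctions, up to an exponentially smaller remainder. We ask whether all the eigenfunctions together describe it \emph{with no remainder}, and we treat two models:
\begin{enumerate}[i)]
\item A convex body in any dimension $d\ge2$, with a reciprocal scattering kernel containing an arbitrarily small random part.
\item The one--speed equation in a homogeneous sphere, with isotropic scattering.
\end{enumerate}
Both have the form
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf+\sigma(x,v)f=\int_{\mathcal V}k(x,v,v')f(t,x,v')\,d\nu(v'),\qquad (x,v)\in\Omega\times\mathcal V,
\end{equation}
with no incoming particles at $\partial\Omega$ and with speeds bounded away from zero. Let $T$ be the streaming operator, $K$ the collision operator, and $U(t)$, $V(t)$ the semigroups generated by $T$ and $A=T+K$.

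This is the setting of J\"orgens \cite{Jo}, in which $V(t)$ is compact for large $t$ and the essential spectrum is reduced to $\{0\}$. The spectrum of $A$ consists of isolated eigenvalues $\lambda_j$, with spectral projections $P_j$ and nilpotent parts $D_j$, and $V(t)$ has the asymptotic expansion $\sum_je^{\lambda_jt+D_jt}P_j$ as $t\to\infty$. Two questions arise. Are the generalized eigenfunctions complete in a suitable space? And does the equality
\begin{equation}\label{question}
V(t)=\sum_je^{\lambda_jt+D_jt}P_j
\end{equation}
hold for fixed large $t$?

The later theory \cite{Vi,MK,LS} extended the asymptotic description to many other models. Van Norton \cite{VN} and Ukai \cite{Uk} found infinitely many real eigenvalues for the homogeneous sphere and for homogeneous bodies; see the survey \cite{SS}. For delay equations \cite{He} and for hyperbolic systems in one space variable \cite{GX}, completeness holds up to solutions which vanish in finite time. There the eigenvalues are the zeros of an entire function of exponential type, and no such function is available for \eqref{eq} when $d\ge2$. To my knowledge both questions have remained open, even for model ii).

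For model i) we prove \eqref{question} almost surely, with $D_j=0$ and with absolute convergence (Theorem \ref{main}). No grouping of terms and no smoothness of the initial datum is needed. Some exceptional kernels must be excluded, since \eqref{question} fails for an explicit reciprocal kernel (Remark \ref{counter}). For model ii) we determine exactly the closed span of the generalized eigenfunctions, for all values of the parameters (Theorem \ref{main2}). We do not prove \eqref{question} for model ii).

The main tool is a consequence of reciprocity. The Green function $g$ is symmetric, so the round trip between two points has amplitude $g(x,x')^2$. If the resolvent is large at $\lambda$, a very small change of the kernel near two points therefore makes $\lambda$ an eigenvalue. This single fact yields resolvent bounds, simplicity of the eigenvalues, and bounds on the projections.

Several ideas have precedents. For symmetric matrices, the equality of structured and unstructured pseudospectra is found in \cite{Ru}. Sj\"ostrand \cite{Sj} used symmetry to handle multiplicative random perturbations. The regularization of eigenvalue condition numbers by noise is known for full random matrices \cite{Da,BGKS}, and generic simplicity is known for resonances \cite{KZ}. The use of parity and monotonicity for real eigenvalues goes back to \cite{VN} and, for waves, to \cite{LP}.

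Section 2 collects the deterministic estimates. Sections 3 and 4 deal with models i) and ii). The proofs of two propositions are postponed to the Appendices.

\medskip\noindent{\bf Notations.} We set $X_p=L^p(\Omega\times\mathcal V,dx\,d\nu)$ and $X=X_2$, and $\mathfrak B(X,Y)$ is the space of bounded operators. Norms of functions and operators are $L^2$ norms unless otherwise stated. The \emph{flux} of $f$ is $\av f=\int f\,d\nu$, and functions of $x$ are regarded as isotropic elements of $X$.

\section{On the resolvent of the transport operator}

We make the following assumptions.

\smallskip
(H1) $\Omega\subset\R^d$, $d\ge2$, is bounded, open and convex. The measure $\nu$ is a rotation invariant probability with compact support $\mathcal V\not\ni0$. The function $\sigma$ is measurable, bounded, nonnegative and even in $v$.

\smallskip
(H2) $Z$ is a closed cube of $\R^m$, $m\ge0$, the map $\pi:\mathcal V\to Z$ is Borel, and
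$$k(x,v,v')=\kappa(x,\pi(v),\pi(-v')),\qquad\kappa\in\mathcal M.$$
Here $\mathcal M$ is the space of real bounded Borel functions on $\Omega\times Z^2$ which are symmetric and Lipschitz in the last two variables, uniformly in $x$. The norm $\|\kappa\|$ is the sum of the supremum and the Lipschitz constant.

\smallskip
The choice $m=0$ gives the kernels $k=c(x)$, and $\pi(v)=|v|$ gives isotropic scattering with energy transfer. The choice $\pi(v)=v$ gives all kernels which are Lipschitz in the velocities and \emph{reciprocal}, that is, $k(x,v,v')=k(x,-v',-v)$. Kernels in detailed balance with a Maxwellian become reciprocal after conjugation by its square root.

Let $\tau=\diam\Omega/\min_{\mathcal V}|v|$. With $f$ extended by zero,
$$U(t)f(x,v)=e^{-\int_0^t\sigma(x-t'v,v)\,dt'}f(x-tv,v),$$
so $U(t)=0$ for $t\ge\tau$, and $R_0(\lambda)=(\lambda-T)^{-1}$ is entire. We write $R(\lambda)=(\lambda-A)^{-1}$. For every $p\ge1$,
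\begin{equation}\label{born}
R=\sum_{j<2p}(R_0K)^jR_0+(R_0K)^pR(KR_0)^p .
\end{equation}
Let $S^\top$ denote the transpose of $S$ for the symmetric bilinear form
$$[f,g]=\iint f(x,v)g(x,-v)\,dx\,d\nu .$$
A change of variables gives $U(t)^\top=U(t)$ and $K^\top=K$. Hence $R^\top=R$ and $P_j^\top=P_j$. For a bounded function $a(v)$ and $u\in L^2(\Omega)$ we put
$$\Theta_au=u(x)a(v),\qquad\Theta_a^\top f=\int a(-v)f(x,v)\,d\nu .$$

Let $(\varphi_\alpha)$ be a smooth partition of unity on $Z$ attached to a regular grid $(z_\alpha)\subset Z$ of mesh $\eta$. We take $\varphi_\alpha\ge0$, $\varphi_\alpha(z_\alpha)=1$, supports of diameter $O(\eta)$, and derivatives of order $j$ of size $O(\eta^{-j})$. With $a_\alpha=\varphi_\alpha\circ\pi$,
\begin{equation}\label{Keta}
K_\eta=\sum_{\alpha,\alpha'}\Theta_{a_\alpha}\kappa(\cdot,z_\alpha,z_{\alpha'})\Theta_{a_{\alpha'}}^\top
\quad\text{satisfies}\quad\|K-K_\eta\|\le C\eta\|\kappa\| .
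\end{equation}

\noindent{\bf Convention.} We fix an integer $r\ge1$ and a bound $\Lambda$ for $\|\kappa\|$. For $s\ge1$, the symbol $C_s$ denotes a number $Ce^{\gamma s}$ which may change from line to line. The exponent $\gamma$ depends only on $d,m,\tau,r$. The factor $C$ may also depend on $\Lambda$ and on the other fixed data, but not on $s$ or $\kappa$. In the next two lemmas $\kappa$ may be complex.

\begin{lemme}\label{basic}
Let $\re\lambda\ge-s$ and $y=\im\lambda$.
\begin{enumerate}[(a)]
\item $\|R_0(\lambda)\|_{\mathfrak B(X_p)}\le C_s$ for $1\le p\le\infty$, and $\|R_0(\lambda)\|\le1/\re\lambda$ if $\re\lambda>0$.
\item If $|a|\le1$ and $g\in X$, then $\Theta_a^\top R_0(\lambda)g$ is the restriction to $\Omega$ of a function $u$ on $\R^d$ with $\|(1+|y|+|\xi|)^{1/4}\widehat u(\xi)\|\le C_s\|g\|$.
\item $\|KR_0(\lambda)\|=\|R_0(\lambda)K\|\le C_s(1+|y|)^{-\beta}$, where $\beta=1/(8m+4)$.
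\item The operator $H=K(R_0K)^{d+1}$ has an integral kernel bounded by $C_s$.
\end{enumerate}
\end{lemme}

\begin{proof}
Part (a) follows from $R_0=\int_0^\tau e^{-\lambda t}U(t)\,dt$.

Part (b) is the averaging lemma of \cite{GLPS} with a parameter. Extend $g$ and $\sigma$ by zero, and define $f$ on $\R^d\times\mathcal V$ by integrating along the whole backward ray. By convexity, $f=R_0g$ in $\Omega$. Let $\zeta\in C_c^\infty(\R^d)$ equal $1$ on $\Omega$ and be supported within distance $\diam\Omega$ of $\Omega$. Then
$$h:=(1+iy+v\cdot\nabla_x)(\zeta f)=\zeta g+(1-\re\lambda-\sigma)\zeta f+(v\cdot\nabla\zeta)f$$
satisfies $\|h\|\le C_s\|g\|$. For $u=\Theta_a^\top(\zeta f)$ we have
$$|\widehat u(\xi)|^2\le\int\frac{d\nu}{1+(y+v\cdot\xi)^2}\int|\widehat h(\xi,v)|^2d\nu .$$
The first integral is at most $C(1+|y|+|\xi|)^{-1/2}$. This is clear if $|y|\ge2|\xi|\max|v|$. Otherwise it holds because $v\cdot\xi$ lies in any given unit interval with probability at most $C|\xi|^{-1/2}$.

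By (b) and \eqref{Keta}, $\|KR_0\|\le C_s(\eta+\eta^{-2m}(1+|y|)^{-1/4})$. Taking $\eta$ of order $(1+|y|)^{-\beta}$ gives (c).

Finally, $|Kg|\le\Lambda\av{|g|}$ and, in polar coordinates,
$$\av{|R_0Kg|}(x)\le C_s\int_\Omega|x-x'|^{1-d}\av{|g|}(x')\,dx' .$$
The function $|x|^{1-d}$ is locally in $L^{(d+1)/d}$. By Young's inequality, $H$ maps $X_1$ to $X_\infty$ with norm at most $C_s$, which is (d).
\end{proof}

By (b) and \eqref{Keta}, $KR_0$ is compact. Thus $R=R_0(I-KR_0)^{-1}$ is meromorphic, and the spectrum consists of eigenvalues of finite multiplicity. We fix $\lambda_0\ge4\Lambda+1$, to be enlarged in the next proof, and an increasing function $Y_s\le C_s$ such that, for $\re\lambda\ge-s$,
\begin{equation}\label{outside}
\|KR_0\|\le\tfrac12\ \text{ and }\ \|R\|\le C_s\qquad\text{if }\re\lambda\ge\lambda_0\text{ or }|\im\lambda|\ge Y_s .
\end{equation}
Let $\mathcal R_s$ be the rectangle $[-s,\lambda_0]+i[-Y_s,Y_s]$.

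\begin{lemme}\label{det}
There is a function $D(\lambda,\kappa)$, holomorphic in both variables and vanishing whenever $\lambda$ is an eigenvalue, such that
$$\log|D|\le C_s\quad(\re\lambda\ge-s),\qquad\int_{\mathcal R_s}\log^-|D|\le C_s .$$
There are at most $C_s$ distinct eigenvalues in $\{\re\lambda\ge-s\}$.
\end{lemme}

\begin{proof}
The operator $S=(KR_0)^{2d+5}=KR_0(HR_0)^2$ has trace norm at most $C_s\|KR_0\|$, since $H$ is Hilbert--Schmidt. Put $D=\det(I-S)$. If $Af=\lambda f$ and $f\ne0$, then $f=R_0Kf$, so $Kf$ is a nonzero fixed vector of $S$ and $D=0$. The upper bound is clear, and $|D|\ge1/2$ for $\re\lambda\ge\lambda_0$ if $\lambda_0$ is large. Cover $\mathcal R_s$ by at most $C_s$ discs of radius $\lambda_0+s+1$ centred on the line $\re\lambda=\lambda_0$. The sub-mean value inequality on these discs gives the integral bound. Jensen's formula on the concentric discs of radius $\lambda_0+s+2$ bounds the number of zeros.
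\end{proof}

The following result is proved in Appendix 1. For a kernel $b\in\mathcal M$, we denote by $B$ its collision operator.

\begin{propo}\label{key}
For every $s\ge1$ there is a set $\mathcal F_s$ of at most $C_s$ real functions $b\in C_c^\infty(\R^{d+2m})$, symmetric in the last two variables, with $\|b\|_{\mathcal M}=1$ and $\|b\|_{C^r}\le C_s$, having the following property. Suppose that $\|\kappa\|\le\Lambda$, $\re\lambda\ge-s$ and $C_s\le\|R(\lambda)\|<\infty$. Then $\lambda$ is an eigenvalue of $A+zB$ for some $b\in\mathcal F_s$ and some complex $z$ with
$$|z|\le C_s/\|R(\lambda)\| .$$
\end{propo}

We end this section with a lemma on roots of polynomials. For smooth coefficients and fixed degree, sharp regularity results are given in \cite{PR}. We need polynomial dependence on the degree.

\begin{lemme}\label{roots}
Let $p(z,\cdot)$ be a monic polynomial of degree $n$, with coefficients holomorphic in $|z|<4$ and with all its roots $\zeta_j(z)$ in the closed unit disc. Let $I$ be the set of $z\in[-1,1]$ for which the roots are simple. Then $\int_I\sum_j|\zeta_j'(z)|\,dz\le Cn^7$, where $C$ is absolute.
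\end{lemme}

\begin{proof}
The coefficients are bounded by $2^n$. For $k\ge2$, let $p_k$ be obtained by truncating their Taylor series at degree $kn$. On $[-1,1]$ the error is at most $2^{-kn}$. Put $\varepsilon=2^{2-k}$. On the boundary of the union of the discs of radius $\varepsilon$ about the $\zeta_j$, we have $|p-p_k|\le2^{n-kn}<\varepsilon^n\le|p|$. By Rouch\'e's theorem, the roots of $p$ and $p_k$ can be matched within $2n\varepsilon$. Let $x_j(z)$ and $x_j^k(z)$ be their real parts in increasing order. These functions are continuous, and $|x_j^k-x_j|\le Cn2^{-k}$.

Let $u=2(x_j^{k+1}-x_j^k)$. For real $z$, the number $u(z)$ is an eigenvalue of the Kronecker sum of four matrices: the companion matrix of $p_{k+1}$, minus that of $p_k$, and their conjugates. Hence $Q(z,u(z))=0$ for a polynomial $Q$ which is monic in $u$ and has degree at most $(k+1)n^5$ in $z$. So $u$ takes each value, with finitely many exceptions, at most $(k+1)n^5$ times. By Banach's indicatrix formula, its total variation is at most $C(k+1)n^62^{-k}$. The same argument bounds the variation of $x_j^2$ (the case $k=2$) by $Cn^4$. Summing over $k$, we find that $x_j$ has variation at most $Cn^6$. Almost everywhere on $I$ we have $\sum|\re\zeta_j'|=\sum|x_j'|$. The imaginary parts are treated in the same way.
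\end{proof}

\section{On random media in a convex body}

\subsection{Statement of the result}

We take $\kappa=\kappa_0+W$, where $\kappa_0\in\mathcal M$ is arbitrary and $W$ satisfies:

\smallskip
(H3) $W$ is a centred Gaussian random variable in the space of real $C^1$ functions on $\overline\Omega\times Z^2$ which are symmetric in the last two variables. Its Cameron--Martin space $\mathcal H$ contains the restriction of every real symmetric $b\in C_c^\infty(\R^{d+2m})$, with $\|b\|_{\mathcal H}\le C\|b\|_{C^r}$.

\smallskip
For example, let $(e_n)$ be the real trigonometric basis of a large cube and let $\xi_n$ be independent standard Gaussians. One can take for $W$ the symmetrization of $\varepsilon\sum_n(1+|n|)^{-r}\xi_ne_n$, which is of class $C^j$ when $r>j+m+d/2$. Thus $W$ may be arbitrarily small in any given $C^j$ norm. If $\inf\kappa_0>0$, the kernel is positive with probability tending to $1$ as $\varepsilon\to0$.

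\begin{theo}\label{main}
Assume {\rm(H1)--(H3)}. There is a time $t_*$, depending only on $d,m,\tau,r$, such that for every $\kappa_0\in\mathcal M$ the following holds almost surely. All the eigenvalues $\lambda_j$ of $A$ are algebraically simple. If $\phi_j$ are corresponding eigenfunctions, then for every $t>t_*$
\begin{equation}\label{series}
V(t)=\sum_je^{\lambda_jt}P_j,\qquad P_jf=\frac{[f,\phi_j]}{[\phi_j,\phi_j]}\,\phi_j,
\end{equation}
and
$$\sum_je^{t\re\lambda_j}\|P_j\|_{\mathfrak B(X_1,X_\infty)}<\infty .$$
In particular, \eqref{series} converges absolutely in $\mathfrak B(X_p)$ for $1\le p\le\infty$.
\end{theo}

\begin{cor}\label{coro}
Almost surely:
\begin{enumerate}[(a)]
\item For $t>t_*$ and $1\le p<\infty$, the closed span of the $\phi_j$ in $X_p$ is the closure of $V(t)X_p$. A solution which decays faster than every exponential vanishes for $t>t_*$.
\item In the one--speed isotropic case with $d=3$, $m=0$ and constant $\sigma$, the fluxes $\av{\phi_j}$ span a dense subspace of $L^2(\Omega)$.
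\end{enumerate}
\end{cor}

Part (a) is immediate from \eqref{series} and the identity $P_jV(t)=e^{\lambda_jt}P_j$. Part (b) is proved at the end of Section 4.

\begin{nb}\label{counter}
The words ``almost surely'' cannot be removed. Take $\mathcal V=S^{d-1}$ and $k=(v_1'-v_1)_+$, which is nonnegative, Lipschitz and reciprocal. Suppose that $f=R_0(\lambda)Kf\neq0$, and let $\theta$ be the essential supremum of $v_1$ on $\{f\ne0\}$. Then $f_\varepsilon=f\mathbf 1_{\{v_1>\theta-\varepsilon\}}$ is nonzero and satisfies $\|f_\varepsilon\|\le\varepsilon\|R_0(\lambda)\|\|f_\varepsilon\|$, which is absurd for small $\varepsilon$. So the spectrum is empty. However, there are open sets of arbitrarily long zigzag paths in $\Omega$, with velocities alternately near $e_2$ and $-e_2$, along which $v_1$ strictly decreases. By positivity of the Dyson--Phillips terms, $V(t)\ne0$ for all $t$.
\end{nb}

\subsection{Proof of Theorem \ref{main}}

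For $0\ne b\in\mathcal H$, one can write $W=W'+\xi b$, where $\xi$ is a real Gaussian of variance $\|b\|_{\mathcal H}^{-2}$, independent of $W'$ (see \cite{Bo}). Consequently, if a Borel set $\mathcal S$ of kernels meets every line $\{\kappa+\xi b:\xi\in\R\}$ in a set of $\xi$ of measure at most $\ell$, then
\begin{equation}\label{lines}
\mathbb P(\kappa_0+W\in\mathcal S)\le\ell\,\|b\|_{\mathcal H}.
\end{equation}
For $b\in\mathcal F_s$ we have $\|b\|_{\mathcal H}\le C_s$.

\step{1} \emph{The eigenvalues are almost surely simple.} The variable $W$ lives in the closure $\mathcal B$ of $\mathcal H$ in $C^1$, which is separable. Fix $w_0\in\mathcal B$ and a circle $\Gamma$ which avoids the spectrum for the kernel $\kappa_0+w_0$. On a small ball $\mathcal O\subset\mathcal B$ about $w_0$, the eigenvalues inside $\Gamma$ are the roots of a monic polynomial whose coefficients are analytic in $w$. Let $\Delta(w)$ be its discriminant. By countable coverings, it suffices to show that the zero set of $\Delta$ has probability zero.

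We first show that $\Delta\not\equiv0$. Choose $w\in\mathcal O$ maximizing the number of distinct eigenvalues inside $\Gamma$, and let $\mu$ be one of them, with projection $P$. For real $b\in\mathcal B$ and small real $z$, maximality shows that $A+zB$ has a single eigenvalue near $\mu$. This eigenvalue $\mu_b(z)$ is the average of the group, so it is holomorphic in $z$. By analytic continuation of the characteristic polynomial, it remains the only eigenvalue near $\mu$ for small complex $z$.

If $R$ had a pole of order at least two at $\mu$, Proposition \ref{key} would give, for each $\lambda\neq\mu$ near $\mu$, a relation $\lambda=\mu_b(z)$ with $b$ in a fixed finite set and $|z|\le C|\lambda-\mu|^2$. This contradicts $|\mu_b(z)-\mu|\le C|z|$. So $\mu$ is semisimple. The same applies to the maximizers $w+zb$ with $z$ real and small. Thus $(A+zB)P(z)=\mu_b(z)P(z)$, and differentiation gives $PBP=\mu_b'(0)P$.

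If $P$ had rank at least two, its range would contain some $f\ne0$ with $[f,f]=0$. Since $P^\top=P$, we would have $[Bf,f]=0$ for all $b$. Taking $b=\chi(x)\varphi(z)\varphi(z')$ and $a=\varphi\circ\pi$, this reads
$$\int_\Omega\chi\,(\Theta_a^\top f)^2\,dx=0$$
for all real test functions $\chi,\varphi$. Hence $Kf=0$ by \eqref{Keta}, and $f=R_0(\mu)Kf=0$, a contradiction. Therefore $\Delta(w)\ne0$.

At each zero of $\Delta$, some homogeneous term of its Taylor series is now nonzero. The zero is therefore isolated on a line whose direction $b$ belongs to a fixed countable dense subset of $\mathcal H$. For each such $b$, these zeros meet every line parallel to $b$ in a countable set, and \eqref{lines} applies with $\ell=0$.

\smallskip
From now on we fix an integer $\Lambda$. We write $\mathbb P_\Lambda$ and $\mathbb E_\Lambda$ for probabilities and expectations restricted to the event $\{\|\kappa\|\le\Lambda\}$. It suffices to prove the theorem on this event, because the exponents in $C_s$ do not depend on $\Lambda$.

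\step{2} \emph{Resolvent bounds on vertical lines.} We claim that, for $\lambda\in\mathcal R_s$ and $\theta\ge1$,
\begin{equation}\label{tail}
\mathbb P_\Lambda(\|R(\lambda)\|>\theta)\le C_s\theta^{-1/2}\bigl(1+\mathbb E_\Lambda\log^-|D(\lambda,\kappa)|\bigr),
\end{equation}
where $\|R\|=\infty$ on the spectrum. We may assume $\theta\ge C_s$. The event $\log^-|D|>\theta^{1/2}$ is handled by Markov's inequality. By Proposition \ref{key}, what remains is covered by the events $\mathcal S_b$, $b\in\mathcal F_s$, defined by
$$\|\kappa\|\le\Lambda,\qquad\log^-|D(\lambda,\kappa)|\le\theta^{1/2},\qquad D(\lambda,\kappa+zb)=0\ \text{ for some }|z|\le C_s/\theta\le1 .$$
Consider a line parallel to $b$ through a point $\kappa\in\mathcal S_b$. By Lemma \ref{det}, used with $5\Lambda+2$ in place of $\Lambda$, and by Jensen's formula, the function $z\mapsto D(\lambda,\kappa+zb)$ has at most $C_s\theta^{1/2}$ zeros in $|z|\le2\Lambda+1$. Every point of $\mathcal S_b$ on this line lies within $C_s/\theta$ of one of these zeros. So \eqref{lines} applies with $\ell=C_s\theta^{-1/2}$, and \eqref{tail} follows.

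Integrating \eqref{tail} in $\theta$ and $\lambda$ and using Lemma \ref{det}, we get
$$\mathbb E_\Lambda\int_{\mathcal R_s}\|R(\lambda)\|^{1/4}\le C_s .$$
By the Borel--Cantelli lemma, almost surely $\int_{\mathcal R_{n+2}}\|R\|^{1/4}\le C_n$ for all large integers $n$. By Lemma \ref{det}, there is $s_n\in(n,n+1)$ such that the line $\re\lambda=-s_n$ is at distance at least $1/C_n$ from the spectrum. The function $\|R\|^{1/4}$ is subharmonic off the spectrum. The sub-mean value inequality and \eqref{outside} give
\begin{equation}\label{vertical}
\sup_{\re\lambda=-s_n}\|R(\lambda)\|<M_n
\end{equation}
for a deterministic $M_n\le C_n$. We enlarge $M_n$ so that it also exceeds the bound in \eqref{outside} with $s=n+1$.

Let $\mathcal G_n$ be the event that $\|\kappa\|\le\Lambda$, that \eqref{vertical} holds for some $s_n\in(n,n+1)$, and that all the eigenvalues with $\re\lambda\ge-n-1$ are simple. Almost surely on $\{\|\kappa\|\le\Lambda\}$, the event $\mathcal G_n$ occurs for all large $n$.

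\step{3} \emph{Bounds on the projections.} For a simple eigenvalue $\lambda_j$, let $\partial_b\lambda_j$ be the derivative at $z=0$ of the corresponding eigenvalue of $A+zB$. If $\re\lambda_j>-n$, then
\begin{equation}\label{cond}
\|P_j\|\le C_n\max_{b\in\mathcal F_n}|\partial_b\lambda_j| .
\end{equation}
Indeed, as $\lambda\to\lambda_j$ we have $\|R(\lambda)\|\sim\|P_j\|/|\lambda-\lambda_j|$. Proposition \ref{key} gives $b$ and $z$ with $|z|\le C_n|\lambda-\lambda_j|/\|P_j\|$ and $\lambda-\lambda_j=z\,\partial_b\lambda_j+O(z^2)$. Dividing by $|\lambda-\lambda_j|$ and passing to the limit proves \eqref{cond}.

Fix $b\in\mathcal F_n$ and $\theta>0$. Let $\mathcal S$ be the event that $\mathcal G_n$ occurs and that $|\partial_b\lambda_j|>\theta$ for some $\lambda_j$ with $\re\lambda_j>-n$. On a line parallel to $b$, the set $\mathcal S$ is covered by at most $C_n$ intervals of radius $\delta=1/(8M_n)$ centred at points of $\mathcal S$.

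Let $\kappa$ be one of these centres, and let $\Gamma$ be the boundary of the rectangle $[-s_n,\lambda_0]+i[-Y_{n+1},Y_{n+1}]$ associated with $\kappa$. Since $\|B\|\le1$, the contour $\Gamma$ avoids the spectrum of $A+zB$ for all complex $|z|<4\delta$. The enclosed eigenvalues have modulus at most $C_n$. They are the roots of a monic polynomial with holomorphic coefficients, whose degree is at most $C_n$ by Lemma \ref{det} and simplicity at $z=0$. At the points of $\mathcal S$ in our interval, these roots are simple and include all the eigenvalues with $\re\lambda>-n$. After rescaling, Lemma \ref{roots} and Markov's inequality show that $\mathcal S$ has measure at most $C_n/\theta$ in the interval.

By \eqref{lines}, $\mathbb P(\mathcal S)\le C_n/\theta$. We sum over $b\in\mathcal F_n$, take $\theta=n^2C_n$, and use the Borel--Cantelli lemma and \eqref{cond}. Almost surely, for all large $n$,
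\begin{equation}\label{proj}
\|P_j\|\le C_n\qquad\text{whenever }\re\lambda_j>-n .
\end{equation}

\step{4} \emph{The expansion.} Choose an integer $p\ge d+2+2/\beta$ and put $\widetilde R=(R_0K)^pR(KR_0)^p$. Since $(R_0K)^{d+2}=R_0H$ and $(KR_0)^{d+2}=HR_0$, Lemma \ref{basic} gives
\begin{equation}\label{Rtilde}
\|\widetilde R(\lambda)\|_{\mathfrak B(X_1,X_\infty)}\le C_s(1+|\im\lambda|)^{-2}\|R(\lambda)\|\qquad(\re\lambda\ge-s).
\end{equation}
By \eqref{born}, $R-\widetilde R$ is entire. So $\widetilde R$ has a simple pole at $\lambda_j$ with residue $P_j$. Taking residues in \eqref{Rtilde} shows that \eqref{proj} also holds in $\mathfrak B(X_1,X_\infty)$.

Moreover, $R-\widetilde R$ is the Laplace transform of the sum of the first $2p$ Dyson--Phillips terms, which vanish for $t\ge2p\tau$. For $t>2p\tau$, Laplace inversion therefore gives
$$V(t)=\frac1{2\pi i}\int_{\re\lambda=\lambda_0}e^{\lambda t}\widetilde R(\lambda)\,d\lambda .$$
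We move the contour to $\re\lambda=-s_n$, using \eqref{outside}, \eqref{vertical} and \eqref{Rtilde}. This yields
$$\Bigl\|V(t)-\sum_{\re\lambda_j>-s_n}e^{\lambda_jt}P_j\Bigr\|_{\mathfrak B(X_1,X_\infty)}\le C_ne^{-nt}.$$
By Lemma \ref{det} and \eqref{proj}, the terms with $-n-1<\re\lambda_j\le-n$ have total norm at most $C_ne^{-nt}$ for large $n$. The theorem follows when $t_*$ exceeds $2p\tau$ and the exponents in these two bounds. The formula for $P_j$ holds because it is a projection of rank one with $P_j^\top=P_j$.\qed

\section{On the one--speed equation in a homogeneous sphere}

\subsection{Statement of the result}

Let now $\Omega$ be a ball of $\R^3$, let $\nu$ be the normalized surface measure on $S^2$, and let $\sigma\ge0$ and $k=c>0$ be arbitrary constants. Let $X_{\rm col}$ be the closed span in $X$ of the functions $U(t)g$, where $t\ge0$ and $g\in L^2(\Omega)$. It contains all isotropic functions. By Duhamel's formula it also contains the collided part $V(t)f-U(t)f$ of every solution.

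\begin{theo}\label{main2}
For $f\in X$ the following are equivalent:
\begin{enumerate}[(a)]
\item $P_jf=0$ for all $j$;
\item $\av{U(t)f}=0$ for all $t\ge0$.
\end{enumerate}
Consequently, the closed span of the generalized eigenfunctions of $A$ is exactly $X_{\rm col}$. Two solutions with the same asymptotic expansion have the same flux at all times, and they coincide for $t\ge\diam\Omega$.
\end{theo}

\begin{nb}
The space $X_{\rm col}$ has infinite codimension. If the ball is centred at $0$, the functions $f=h(|x|)\,v\cdot(e_1\times x)$ satisfy (b), because $\int v\,h(|x-tv|)\,d\nu$ is parallel to $x$.
\end{nb}

\subsection{Proof of Theorem \ref{main2}}

By scaling and by a shift of $\lambda$, we may assume that $\Omega$ is the unit ball and that $\sigma=0$. The spectral part of the proof is the following proposition, proved in Appendix 2.

\begin{propo}\label{extinct}
If $P_jf=0$ for all $j$, then $\av{V(t)f}=0$ for all large $t$.
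\end{propo}

It remains to show that a nonzero flux cannot die out in finite time. The flux emitted by an isotropic source $q$ on $\R^3\times\R$ is
$$Gq(x,t)=\int_0^\infty\!\!\int_{S^2}q(x-uv,t-u)\,d\nu(v)\,du .$$

\begin{lemme}\label{support}
Let $q\in L^2(\R^3\times\R)$ have compact support in $\{t\le T_0\}$. Suppose that $Gq=0$ on $\mathcal O\times(T_1,\infty)$, where $\mathcal O$ is open and $T_1>T_0$. Then, for each $x_0\in\mathcal O$, we have $q(x,t)=0$ almost everywhere on $\{t+|x-x_0|>T_1\}$.
\end{lemme}

\begin{proof}
Let $B(x_0,\varepsilon)\subset\mathcal O$. For $\varrho\in\R$, let $p(\varrho,t)$ be $\varrho$ times the mean of $q(\cdot,t)$ on the sphere of centre $x_0$ and radius $|\varrho|$. This is an odd function of $\varrho$. The corresponding function for $Gq$ is
$$\int_0^\infty\frac1{2u}\int_{\varrho-u}^{\varrho+u}p(\varrho',t-u)\,d\varrho'\,du .$$
It vanishes for $|\varrho|<\varepsilon$ and $t>T_1$. Differentiating in $\varrho$, we obtain almost everywhere in this region
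$$F(t+\varrho,t)+F(t-\varrho,t)=0,\qquad F(\alpha,t)=\int\frac{p(\alpha-t',t')}{t-t'}\,dt' .$$
Let $\alpha^*$ be the maximum of $\varrho+t$ on the support of $p$, and suppose that $\alpha^*>T_1$. Take $\max(T_1,\alpha^*-\varepsilon)<\alpha<\alpha^*$, $\varepsilon/2<\varrho<\varepsilon$ and $t=\alpha+\varrho$. Then $t+\varrho>\alpha^*$, so $F(t+\varrho,t)=0$, and hence $F(\alpha,t)=0$. For almost every such $\alpha$, the Cauchy transform $F(\alpha,\cdot)$ thus vanishes on an interval. This forces $p(\alpha-t',t')=0$ for almost every $t'$, contrary to the definition of $\alpha^*$. So $p=0$ for $|\varrho|+t>T_1$.

We conclude by the classical argument of Helgason \cite{Hel}. Let $t_1<T_1$, let $\psi$ be a test function supported in $(t_1,\infty)$, and let $\theta$ be any smooth function vanishing on $(-\infty,(T_1-t_1)^2]$. We have shown that
$$\iint q(x,t)\psi(t)\,\theta(|x-x_0|^2)\,dx\,dt=0\qquad\text{for all }x_0\in\mathcal O .$$
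The class of functions $\theta$ is stable under differentiation and integration. Differentiating in $x_0$, we see by induction on the degree that the identity persists when the integrand is multiplied by any polynomial in $x$. Hence $q=0$ for $t>t_1$ and $|x-x_0|>T_1-t_1$. Since $t_1$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If (b) holds, then $V(t)f=U(t)f$. This vanishes for $t\ge2$, which gives (a).

Assume (a), and let $\rho(t)=\av{V(t)f}$, extended by zero outside $\Omega\times[0,\infty)$. Suppose that $\rho\not\equiv0$. By Proposition \ref{extinct}, the supremum $T_0>0$ of its support in time is finite. In $\Omega\times(0,\infty)$ we have
$$\rho=\av{U(t)f}+c\,G\rho,$$
and the first term on the right vanishes for $t>1+|x|$. For any $T_1>\max(T_0,1)$, Lemma \ref{support} thus applies with a small ball $\mathcal O$ about $0$. Therefore $\rho$ is supported in $\{t+|x|\le\max(T_0,1)\}$. In particular, there is $t_1\in(0,T_0)$ such that $\rho(t)$ is supported in a fixed compact set $\Omega_0\subset\Omega$ for all $t\ge t_1$.

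Fix $\xi\in\R^3$. We show that $h(t)=\int\rho(x,t)e^{i\xi\cdot x}dx$ is analytic for $t>t_1$. There are functions $\chi_n\in C_c^\infty(\Omega)$, equal to $1$ near $\Omega_0$, with $|\partial^\alpha\chi_n|\le(Cn)^{|\alpha|}$ for $|\alpha|\le n$ \cite[Theorem 1.4.2]{Ho}. Put
$$m_j(t)=\iint V(t)f\;(v\cdot\nabla_x)^j(\chi_ne^{i\xi\cdot x})\,dx\,d\nu .$$
For $t>t_1$ we have $m_0=h$. The equation gives $m_j'=m_{j+1}+c\mu_jh$, where $\mu_j=\av{(iv\cdot\xi)^j}$. Hence
$$h^{(n)}=m_n+c\sum_{j<n}\mu_jh^{(n-1-j)} .$$
On $(t_1,T_0+1)$ we have $|h|\le N$ and $|m_n|\le N(C'n)^n$, with $N$ and $C'$ independent of $n$. Since $|\mu_j|\le|\xi|^j$, induction gives $|h^{(n)}|\le N(C''n)^n$ with $C''=2C'+2|\xi|+4c$. So $h$ is analytic. As it vanishes for $t>T_0$, it vanishes for $t>t_1$. This holds for every $\xi$ and contradicts the definition of $T_0$. Thus $\rho\equiv0$, whence $V(t)f=U(t)f$ and (b) holds.

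Finally, (a) says that $f$ annihilates the generalized eigenfunctions for the form $[\cdot,\cdot]$, and (b) says that $f$ annihilates $X_{\rm col}$. Closed subspaces with the same annihilator are equal. The last assertion follows by linearity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}(b)]
We may assume that $\sigma=0$ and that the speed is $1$. For each $x$, the value $c(x)$ is a nondegenerate Gaussian. Hence, almost surely, $c\ne0$ almost everywhere. Suppose that $0\ne g\in L^2(\Omega)$ annihilates all the fluxes $\av{\phi_j}$. By \eqref{series}, $\rho(t)=\av{V(t)g}$ has bounded support in time. Its supremum $T_0$ is positive, because $\rho(0)=g$. Put
$$\widetilde\rho(t)=\int_t^{t+1}\rho,\qquad q=c\widetilde\rho+g\,\mathbf 1_{(-1,0)}(t).$$
Duhamel's formula gives $Gq=\widetilde\rho$ in $\Omega$. By Lemma \ref{support} with $\mathcal O=\Omega$, we have $q=0$ for $t>T_0-\frac12\diam\Omega$. So $\widetilde\rho$, and hence $\rho$, vanishes for $t$ near $T_0$. This is a contradiction.
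\end{proof}

\section{Appendix 1: Proof of Proposition \ref{key}}

Let $M=\|R(\lambda)\|$. We assume throughout that $M$ exceeds a sufficiently large $C_s$. The meshes $\eta$ and $h$ chosen below depend on $s$ and $\Lambda$, but not on $\lambda$ or $\kappa$.

\step{1} \emph{Two velocity profiles.} By \eqref{born} with $p=1$, we have $\|KRK\|\ge M/C_s$. By \eqref{Keta}, $\|KRK-K_\eta RK_\eta\|\le C\eta M$. So we can fix $\eta\ge1/C_s$ such that $\|K_\eta RK_\eta\|\ge M/C_s$. Expanding $K_\eta$, we find two members $a_1=\varphi_1\circ\pi$ and $a_2=\varphi_2\circ\pi$ of the partition of unity such that
$$\|\Theta_{a_1}^\top R\,\Theta_{a_2}\|\ge M/C_s .$$

\step{2} \emph{The regular part of the Green function.} By \eqref{born} with $p=d+2$,
$$R=R^{(0)}+R_0H\,R\,HR_0,\qquad\|R^{(0)}\|\le C_s .$$
By Lemma \ref{basic}, $S_i=\Theta_{a_i}^\top R_0H$ maps $X$ to $L^\infty(\Omega)$ with norm at most $C_s$. Thus $S_if(x)=[\Psi_i(x),f]$ for an $X$--valued function $\Psi_i$ with $\|\Psi_i(x)\|\le C_s$. Since $S_j^\top=HR_0\Theta_{a_j}$, the operator $\Theta_{a_i}^\top(R-R^{(0)})\Theta_{a_j}$ has the kernel
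$$g_{ij}(x,x')=[\Psi_i(x),R\Psi_j(x')] .$$
We have $|g_{ij}|\le C_sM$ and, by Step 1,
\begin{equation}\label{large}
\|g_{12}\|_{L^2(\Omega^2)}\ge\delta M\qquad\text{for a fixed }\delta\ge1/C_s .
\end{equation}

\step{3} \emph{Two cubes.} Consider the cubes $Q\subset\Omega$ of a grid of mesh $h$. They cover $\Omega$ up to a set of measure $O(h)$. Let $\Pi$ be the operator of averaging over the cubes, and let $\Psi_{i,Q}$ be the mean of $\Psi_i$ on $Q$. We use Lemma \ref{basic}(b), the inequality $\|u-\Pi u\|\le Ch^{1/4}\|u\|_{H^{1/4}}$, and the bound $C_s$ on the Hilbert--Schmidt norm of $H$. They show that $(I-\Pi)S_i$, restricted to the union of the cubes, has Hilbert--Schmidt norm at most $C_sh^{1/4}$. In other words,
$$\sum_Q\int_Q\|\Psi_i(x)-\Psi_{i,Q}\|^2dx\le C_sh^{1/2}.$$
Call $Q$ \emph{good} if $\int_Q\|\Psi_i-\Psi_{i,Q}\|^2\le h^{d+1/4}$ for $i=1,2$. The good cubes cover $\Omega$ up to a set of measure at most $C_sh^{1/4}$. For good cubes $Q_1,Q_2$, put $\gamma_{ij}=[\Psi_{i,Q_i},R\Psi_{j,Q_j}]$. Then
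\begin{equation}\label{const}
\|g_{ij}-\gamma_{ij}\|_{L^2(Q_i\times Q_j)}\le C_sMh^{d+1/8}\qquad(i,j=1,2),
\end{equation}
where $C_s$ does not depend on $h$. Summing over all pairs of good cubes gives
$$\|g_{12}\|_{L^2(\Omega^2)}\le|\Omega|\max_{Q_1,Q_2}|\gamma_{12}|+C_sMh^{1/8}.$$
If $h$ is smaller than a suitable $1/C_s$, then \eqref{large} provides good cubes $Q_1,Q_2$ for which
$$\mu:=\max_{i,j}|\gamma_{ij}|\ge\frac{\delta M}{2|\Omega|} .$$

\step{4} \emph{Use of reciprocity.} Since $R^\top=R$, we have $\gamma_{12}=\gamma_{21}$. We claim that, for some $(t_1,t_2)\in\{(1,0),(0,1),(1,1)\}$, the matrix $\Gamma=\mu^{-1}(\gamma_{ij}t_j)$ has an eigenvalue of modulus at least $1/2$. If a diagonal entry satisfies $|\gamma_{ii}|\ge\mu/2$, one of the first two choices works. Otherwise $|\gamma_{12}|=\mu$, and the third choice gives $|\det\Gamma|\ge3/4$.

Regard $\Gamma$ as an operator on a Hilbert space, acting on a plane and vanishing on its orthogonal complement. Its norm is at most $2$. One of the circles of centre $0$ and radii $0.3$ and $0.45$ is at distance at least $0.05$ from its spectrum. On that circle the resolvent of $\Gamma$ is bounded by an absolute constant. By continuity of Riesz projections, there is an absolute $\varepsilon_0>0$ such that $\Gamma+E$ has an eigenvalue of modulus at least $1/4$ whenever $E$ is compact and $\|E\|\le\varepsilon_0$.

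Fix a real $\chi\in C_c^\infty((0,1)^d)$ with $\int\chi^2=1$. Let $\chi_i$ be its copy on $Q_i$, obtained by translation and dilation, so that $\int\chi_i^2=h^d$. Put
$$b=\sum_{i=1,2}t_i\,\chi_i(x)^2\varphi_i(z)\varphi_i(z'),\qquad F_i=\Theta_{a_i}\chi_i .$$
Then $B=\sum_it_iF_iF_i^\top$. The nonzero eigenvalues of $RB$ are those of the compact block operator $(F_i^\top RF_jt_j)_{i,j}$ on $L^2(\Omega)\oplus L^2(\Omega)$. By Step 2 and \eqref{const}, this operator equals $h^d\mu(\Gamma+E)$. Here $\Gamma$ acts on the span of $(\chi_1,0)$ and $(0,\chi_2)$, and
$$\|E\|\le\frac{C_s\,(1+Mh^{d+1/8})}{h^d\,\delta M}.$$
We now fix $h\ge1/C_s$ small enough for Step 3 and for the second term to be at most $\varepsilon_0/2$. We then require $M\ge C_s$ so large that the first term is at most $\varepsilon_0/2$ as well. It follows that $RB$ has an eigenvalue $1/z$ with
$$|z|\le\frac4{h^d\mu}\le\frac{C_s}M .$$
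Since $\lambda-A-zB=(\lambda-A)(I-zRB)$, the number $\lambda$ is an eigenvalue of $A+zB$.

There are at most $C_s$ possible kernels $b$. Each satisfies $1\le\|b\|_{\mathcal M}\le C_s$ and $\|b\|_{C^r}\le C_s$. Dividing them by their norms in $\mathcal M$ gives the set $\mathcal F_s$.\qed

\section{Appendix 2: Proof of Proposition \ref{extinct}}

The hypothesis means that $R(\lambda)f$ is entire. By taking real and imaginary parts, we may assume that $f$ is real. Let $L(\lambda)=\Theta_1^\top R_0(\lambda)\Theta_1$. This is the operator on $L^2(\Omega)$ with kernel $e^{-\lambda\varrho}/(4\pi\varrho^2)$, where $\varrho=|x-x'|$. We have
\begin{equation}\label{LQ}
L(\lambda)+L(-\lambda)=2L(0)+2Q(\lambda),
\end{equation}
where $Q(\lambda)$ has kernel $(\cosh\lambda\varrho-1)/(4\pi\varrho^2)$.

Fix a real spherical harmonic $Y$ of degree $\ell$, normalized in $L^2(\nu)$. Let $\mathcal Y\subset L^2(\Omega)$ be the space of products of $Y(x/|x|)$ with radial functions. The operators $L$ and $Q$ commute with the orthogonal projection onto $\mathcal Y$, and we restrict them to this space. The projections $\phi(\lambda)$ and $g(\lambda)$ of $\av{R(\lambda)f}$ and $\av{R_0(\lambda)f}$ are entire, and
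\begin{equation}\label{peierls}
(I-cL(\lambda))\phi(\lambda)=g(\lambda),\qquad\|g(\lambda)\|+\|g'(\lambda)\|\le C_s\quad(\re\lambda\ge-s).
\end{equation}
Multiplicative constants may now depend on $f$ and $Y$, but the exponents in $C_s$ do not.

Put $e(u)=\int e^{uv\cdot x}Y(v)\,d\nu(v)\in\mathcal Y$ and $(h_1,h_2)=\int_\Omega h_1h_2$. The kernel of $Q'(u)$ is
$$\frac{\sinh u\varrho}{4\pi\varrho}=\frac u{4\pi}\int e^{uv\cdot(x-x')}d\nu(v).$$
For $h\in\mathcal Y$, the Funk--Hecke formula gives $\int e^{uv\cdot x}h(x)\,dx=Y(v)\,(e(u),h)$. Also $e(-u)=(-1)^\ell e(u)$. Hence $Q'(u)$ has rank at most one:
\begin{equation}\label{rank}
Q'(u)h=(-1)^\ell\frac u{4\pi}\,(e(u),h)\,e(u).
\end{equation}

\step{1} \emph{We have $\|\phi(\lambda)\|\le e^{Cs^2}$ for $\re\lambda\ge-s$ and $s\ge1$.} By \eqref{outside}, we may assume that $\re\lambda\le\lambda_0$ and that $y=\im\lambda$ satisfies $|y|\le Y_s$. Let $\mathbb D$ be the disc of centre $\lambda_0+iy$ and radius $2(\lambda_0+s)$. We construct an orthogonal projection $P$ on $\mathcal Y$, of rank at most $Cs$, such that
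\begin{equation}\label{lowrank}
\|(I-P)cL(z)\|\le\tfrac12\qquad(z\in\mathbb D).
\end{equation}
By Lemma \ref{basic}(b), the operators $L(z)$ with $\re z\ge0$ map the unit ball into a fixed compact set. So they all satisfy $\|(I-P)cL(z)\|\le1/8$, provided that the range of $P$ contains a fixed finite--dimensional space. For $\re z<0$, \eqref{LQ} gives
$$L(z)=L(iy)+L(-iy)-L(-z)+2\int_{iy}^zQ'(u)\,du .$$
All derivatives of $e$ at $iy$ are bounded by one constant. Therefore, if $n\ge20(\lambda_0+s)$, the first $n$ terms of the Taylor series of $e$ at $iy$ approximate $e$ within $C2^{-n}$ on $\mathbb D$. Include these $n$ derivatives in the range of $P$. By \eqref{rank} and $|y|\le C_s$, the last term then contributes at most $C_s2^{-n}$ to \eqref{lowrank}. This is less than $1/8$ for some $n\le Cs$, which proves \eqref{lowrank}.

Put $N=(I-(I-P)cL)^{-1}$, so that $I-cL=(I-PcLN)N^{-1}$. The function $\Delta=\det(I-PcLN)$ is a determinant of size at most $Cs$ with entries bounded by $C_s$. By Cramer's rule and \eqref{peierls},
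$$|\Delta|+\|\Delta\phi\|\le e^{Cs^2}\qquad\text{on }\mathbb D .$$
At the centre of $\mathbb D$ we have $\|cL\|\le1/4$, so $\|PcLN\|\le1/2$ and $|\Delta|\ge e^{-Cs}$. Hence the mean of $\log^-|\Delta|$ over $\mathbb D$ is at most $Cs^2$, and the same is true of $\log^+\|\phi\|$. The disc of centre $\lambda$ and radius $\lambda_0+s$ lies in $\mathbb D$. The claim follows from the subharmonicity of $\log^+\|\phi\|$.

\step{2} \emph{We have $\int_n^{n+1}\|\phi(-s)\|\,ds\le C_n$ for all large $n$.} For real $s>0$, the operators below are self-adjoint and $\phi(-s)$ is real. Moreover $L(s)\ge0$, because it is the compression to $\Omega$ of the Fourier multiplier $\int s\,(s^2+(v\cdot\xi)^2)^{-1}d\nu$. Similarly, $-L'(s)$ is the compression of $(s^2-\Delta_x)^{-1}$.

\smallskip\noindent{\bf Step 2.1:} \emph{$\ell$ is odd.} By \eqref{rank}, $-Q(s)$ is nonnegative and nondecreasing. By \eqref{LQ},
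$$I-cL(-s)\ge I-2cL(0)-2cQ(s).$$
We claim that the right side is at least $1/2$ for large $s$, which suffices by \eqref{peierls}. Otherwise there are $s_j\to\infty$ and real unit vectors $h_j\in\mathcal Y$ such that
$$2c(L(0)h_j,h_j)\ge\tfrac12-2c(Q(s_j)h_j,h_j).$$
Since $L(0)$ is compact, a subsequence converges weakly to some $h\ne0$. By \eqref{rank} and Fatou's lemma, $F(u)=(e(u),h)$ satisfies $\int_0^\infty uF(u)^2du<\infty$. The function $F$ is odd and of exponential type. Being square integrable on $\R$, it is bounded there. It is also bounded on $i\R$. By the Phragm\'en--Lindel\"of and Liouville theorems, $F$ is constant, hence zero. The Funk--Hecke formula then shows that the Fourier transform of $h$ vanishes, a contradiction.

\smallskip\noindent{\bf Step 2.2:} \emph{$\ell$ is even.} Write $\mathcal L(s)=cL(-s)$, $\varphi(s)=\phi(-s)$ and $w(s)=g(-s)$. Now $Q'(s)\ge0$. For real $h\in\mathcal Y$, extended by zero, and for $s\ge1$, \eqref{LQ} gives
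$$(\mathcal L'(s)h,h)\ge cs^{-2}\|h\|_{H^{-1}(\R^3)}^2 .$$
On the other hand, Lemma \ref{basic}(b), duality and interpolation give
$$\|\mathcal L(s)h\|\le C_s\|h\|_{H^{-1/4}}\le\tfrac12\|h\|+C_s\|h\|_{H^{-1}} .$$
Since $\varphi=\mathcal L\varphi+w$, we deduce that
$$\|\varphi\|^2\le C_s\bigl(1+(\mathcal L'\varphi,\varphi)\bigr).$$
Differentiating $(I-\mathcal L)\varphi=w$ and pairing with $\varphi$, we obtain
$$(\mathcal L'\varphi,\varphi)=\frac d{ds}(\varphi,w)-2(\varphi,w').$$
Let $\psi$ be a fixed real test function supported in $(-1,2)$ and equal to $1$ on $[0,1]$. Multiply the last identity by $\psi(s-n)^2$ and integrate by parts. For $J=\int\psi(s-n)^2\|\varphi(s)\|^2ds$, this gives $J\le C_n(1+J^{1/2})$. Hence $J\le C_n$, as required.

\step{3} \emph{Conclusion.} Let $\Phi(\lambda)=\int_0^\lambda\phi$. By Step 2, $\|\Phi(-s)\|\le Ce^{\gamma s}$ for $s\ge0$, with $\gamma$ independent of $Y$. For $\lambda=-s+iy$ with $s\ge0$, consider the subharmonic function
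$$u(\lambda)=\log\|\Phi(\lambda)\|-\gamma s-\log|\lambda-1| .$$
By Steps 1 and 2, there is $C_1$ such that $u\le C_1(1+s^2)$ everywhere and $u\le C_1$ on the negative axis.

Fix $\varepsilon>0$ and work in the quadrant $y\ge0$. The function $u-\varepsilon sy$ is subharmonic. It is at most $C_1$ on the negative axis and in the sector $C_1s\le\varepsilon y$. The remaining sector has opening less than $\pi/2$, and there the function is bounded above by $C(1+|\lambda|^2)$. By the Phragm\'en--Lindel\"of theorem, it is at most $C_1$ in that sector too. Letting $\varepsilon\to0$, and arguing in the same way for $y\le0$, we get $u\le C_1$.

Cauchy's estimates, together with Step 1 in the right half-plane, now give
$$\|\phi(\lambda)\|\le C(1+|\lambda|)\,e^{\gamma\max(-\re\lambda,0)}\qquad(\lambda\in\mathbb C).$$
The function $\phi$ is the Laplace transform of the projection of $\av{V(t)f}$ onto $\mathcal Y$. By the Paley--Wiener--Schwartz theorem, this projection vanishes for $t>\gamma$. The spaces $\mathcal Y$ span $L^2(\Omega)$ and $\gamma$ does not depend on $Y$, so $\av{V(t)f}=0$ for $t>\gamma$.\qed

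\end{document}
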